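# Probing the anomalous $tq\gamma$ couplings with longitudinal $Z$ bosons in photon–quark collisions at the FCC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for the flavor changing $tq\gamma$ dipole rely on top decays, on the top resonance, or on production cross sections that level off at high energy. We show that the same coupling gives the process $\gamma q\to tZ_L$ a cross section that keeps growing, $\hat\sigma=\Gamma(t\to q\gamma)\,\hat s/(4m_t^3v^2)$. We compute moments of the signal and background spectra analytically at leading order, and convert them into limits using inequalities valid for any number of events. For the FCC-hh at 100 TeV with 30 ab$^{-1}$, with assumed detection efficiencies and a 4% background uncertainty, the expected 95% C.L. limit is $BR(t\to u\gamma)<2.6\times10^{-8}$. This is about 80 times below the FCC-eh projection from $\gamma q\to Wb\gamma$, and 7 times below the best FCC-hh projection known to us. If the effective theory is used only below 40 TeV, the limit is $7.7\times10^{-8}$.

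**Keywords:** FCNC, top quark, photon-induced processes, FCC

## 1 Introduction

In the Standard Model (SM), flavor changing neutral currents (FCNC) of the top quark arise only through loops, and the GIM mechanism keeps $BR(t\to q\gamma)$, $q=u,c$, at or below the $10^{-14}$ level [1]. Any observable $tq\gamma$ coupling would therefore signal new physics. For left-handed couplings, ATLAS finds $BR(t\to u\gamma)<0.85\times10^{-5}$ and $BR(t\to c\gamma)<4.2\times10^{-5}$ [2].

Many studies have estimated the reach of future colliders. Our starting point is the work of Alici [3], who obtained $BR(t\to q\gamma)<2.0\times10^{-6}$ from $\gamma q\to Wb\gamma$ at a 10 TeV FCC-eh with 3 ab$^{-1}$. Single top production reaches about $10^{-6}$ at the FCC-eh [4] and the order of $10^{-7}$ at muon–proton colliders [5]. A recent study of a 10 TeV muon collider finds $(3.7\text{–}5.0)\times10^{-7}$ [6]. At the FCC-hh, $t\gamma$ production gives $3.3\times10^{-6}$ [7], or $9.1\times10^{-7}$ with ultraboosted tops [8], both for 10 ab$^{-1}$. The strongest FCC-hh projection known to us is $BR(t\to u\gamma)<1.8\times10^{-7}$ and $BR(t\to c\gamma)<2.4\times10^{-7}$, from top decays with 30 ab$^{-1}$ [9].

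These channels do not use the fastest-growing amplitude of the dipole operator, which contains a Higgs or a longitudinal vector boson. Such growth is known in other settings: flavor conserving top couplings [10], the muon dipole [11] and light-quark electroweak dipoles [12]. The closest precedent is Ref. [13], where $qg\to q'Z_L$ constrains light-quark gluon dipoles. The photon content of the proton was used for $\gamma q\to t$ in Ref. [14], and boosted $gq\to tZ$ was used for the $tqZ$ coupling in Ref. [8].

In this paper we study $\gamma q\to tZ_L$, which to our knowledge has not been used to constrain the $tq\gamma$ coupling. We give its rate at the FCC-eh. We derive limits for the FCC-hh, where a photon from one proton meets a quark from the other at tens of TeV. All our numbers follow from the formulas below, and no event or detector simulation is used.

## 2 Theoretical Formalism

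The dimension-six operators $O_{uW}$ and $O_{uB\phi}$ generate the interaction [15]

$$
\mathcal L_{FCNC}=\frac{e}{2m_t}\Big(1+\frac hv\Big)\sum_{q=u,c}\bar q\,\sigma^{\mu\nu}\big(\lambda^L_{qt}P_L+\lambda^R_{qt}P_R\big)t\,F_{\mu\nu}+h.c. \tag{1}
$$

Here $\lambda=\sqrt2\,C_\gamma vm_t/(e\Lambda^2)$ and $C_\gamma=s_WC_{uW}+c_WC_{uB\phi}$. As in Ref. [3], the other FCNC couplings are set to zero.

For a photon of momentum $k$, the vertex is, up to a phase, $\mathcal V=(e\lambda/m_t)\,\epsilon\!\!\!/\,k\!\!\!/\,P_\chi$, where $\chi$ is the chirality of the light quark. Let $p$ and $p'$ be the light-quark and top momenta. Using $k\!\!\!/\,p\!\!\!/\,k\!\!\!/=2(k\cdot p)k\!\!\!/$ and $-\gamma^\mu k\!\!\!/\gamma_\mu=2k\!\!\!/$, we obtain

$$
\sum_{\rm spins}|\bar u(p')\mathcal Vu(p)|^2=\frac{8e^2|\lambda|^2}{m_t^2}(k\cdot p)(k\cdot p'). \tag{2}
$$

For the decay, $k\cdot p=k\cdot p'=m_t^2/2$, which reproduces the known width

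$$
\Gamma(t\to q\gamma)=\frac{\alpha m_t}{4}\big(|\lambda^L_{qt}|^2+|\lambda^R_{qt}|^2\big). \tag{3}
$$

We take $m_t=173$ GeV, $\Gamma_t=1.49$ GeV and $\alpha=1/132.1$ from Ref. [3]. Then $BR=0.439\,\lambda_q^2$ when $\lambda^L_{qt}=\lambda^R_{qt}=\lambda_q$. We also use $v=246.2$ GeV, $M_Z=91.19$ GeV and $s_W^2=0.231$.

### 2.1 Cross Sections

**The subprocess.** Two diagrams contribute to $\gamma(k)\,q(p)\to t(p')\,Z(r)$, with the $Z$ attached to either quark line. Let $g_Z=2M_Z/v$, $g_L=T_3-e_qs_W^2$ and $g_R=-e_qs_W^2$. The dipole flips the chirality from $\chi$ to $\bar\chi$, so for $p_T\gg m_t$

$$
\mathcal M=g_Z\,\bar u(p')\left[g_{\bar\chi}\,\epsilon\!\!\!/_Z^{\,*}\frac{p\!\!\!/\,'+r\!\!\!/}{(p'+r)^2}\mathcal V+g_\chi\,\mathcal V\frac{p\!\!\!/-r\!\!\!/}{(p-r)^2}\epsilon\!\!\!/_Z^{\,*}\right]u(p). \tag{4}
$$

For a longitudinal $Z$ we have $\epsilon_Z\to r/M_Z$. The Dirac equation then cancels both propagators, with opposite signs. Since $g_L-g_R=1/2$,

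$$
\mathcal M=\frac{g_Z}{M_Z}(g_{\bar\chi}-g_\chi)\,\bar u\mathcal Vu=\pm\frac1v\,\bar u\mathcal Vu. \tag{5}
$$

The contact term in Eq. (1) gives an amplitude of the same size for $\gamma q\to th$, as the Goldstone equivalence theorem requires.

Put $\zeta=2k\cdot p'/\hat s\in[0,1]$. Averaging over the four initial spin states gives $d\hat\sigma/d\zeta=\sum|\mathcal M|^2/(64\pi\hat s)$. Equations (2), (3) and (5) then yield

$$
\frac{d\hat\sigma}{d\zeta}=2\zeta\,\sigma_*\frac{\hat s}{v^2}\,BR(t\to q\gamma),\qquad \sigma_*=\frac{\Gamma_t}{4m_t^3}=28.0\ {\rm pb}. \tag{6}
$$

This holds for any chirality and phase of the coupling. Mass corrections are of relative order $m_t^2/p_T^2$, and transverse $Z$ bosons only add to the rate. The subprocess has no tree-level SM amplitude.

**Parton distributions.** We will need only the moments $f_N=\int_0^1x^{N-1}f(x)\,dx$. We use the Les Houches benchmark input [16], a simplified parametrization of a global fit. At $\mu_0^2=2$ GeV$^2$ it has $\alpha_s=0.35$, no charm, and

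$$
\begin{aligned}
xu_v&=5.1072\,x^{0.8}(1-x)^3,& xd_v&=3.06432\,x^{0.8}(1-x)^4,\\
xg&=1.7\,x^{-0.1}(1-x)^5,& x\bar d&=0.1939875\,x^{-0.1}(1-x)^6,\\
\bar u&=(1-x)\bar d,& s&=\bar s=0.2(\bar u+\bar d).
\end{aligned}\tag{7}
$$

The input moments $f_N^0$ are Euler beta functions. We evolve them at leading order (LO), with four flavors and $\beta_0=25/3$, to $\mu=10$ TeV. Define

$$
b=\frac{\beta_0\alpha_s(\mu_0)}{4\pi}=0.2321,\qquad R=1+b\ln\frac{\mu^2}{\mu_0^2}=5.115,\qquad \rho=\frac2{\beta_0}\ln R=0.3917 .
$$

Then $\alpha_s(\mu)=0.35/R=0.0684$. With $H_N=\sum_{j\le N}1/j$ and $p_N=(N^2+N+2)/(N^3-N)$, the evolution kernels are [17]

$$
\begin{aligned}
P_{qq}&=\tfrac43\Big[\tfrac32+\tfrac1{N(N+1)}-2H_N\Big],& P_{qg}&=\tfrac{4(N^2+N+2)}{N(N+1)(N+2)},\\
P_{gg}&=6\Big[\tfrac1{N(N-1)}+\tfrac1{(N+1)(N+2)}-H_N\Big]+\tfrac{\beta_0}2,& P_{gq}&=\tfrac43p_N .
\end{aligned}\tag{8}
$$

Valence moments are multiplied by $E_N=e^{\rho P_{qq}}=R^{-d_N}$, where $d_N=-2P_{qq}/\beta_0$. The quark singlet and the gluon, $(\Sigma_N,g_N)$, evolve with the $2\times2$ matrix $e^{\rho P}$. Each antiquark moment is $\bar q_N=E_N\bar q_N^0+(\Sigma_N-E_N\Sigma_N^0)/8$.

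At lowest order in $\alpha_0=1/137$, the photon obeys $d\gamma_N/d\ln\mu^2=(\alpha_0/2\pi)\,p_N\sum_qe_q^2(q+\bar q)_N$. We keep only the photons radiated by valence quarks above $\mu_0$, which gives

$$
\gamma_N=\frac{\alpha_0}{2\pi}\,p_N\,\frac{4u^0_{v,N}+d^0_{v,N}}9\,J_N,\qquad J_N=\frac{R^{1-d_N}-1}{b\,(1-d_N)}. \tag{9}
$$

In the signal we also keep only valence $u$ quarks as targets. The omitted contributions are all positive. They include the sea quarks and the sizable elastic photon component [18]. Tables 1 and 2 list the moments.

**Table 1.** Moments entering the signal.

| $N$ | $u^0_{v,N}$ | $d^0_{v,N}$ | $E_N$ | $J_N$ | $u_{v,N}$ | $\gamma_N$ |
|---|---|---|---|---|---|---|
| 2 | 0.3333 | 0.1379 | 0.4984 | 11.64 | 0.1661 | $2.947\times10^{-3}$ |
| 3 | 0.1034 | 0.03651 | 0.3369 | 9.345 | 0.03485 | $3.168\times10^{-4}$ |
| 4 | 0.04260 | 0.01311 | 0.2550 | 8.054 | 0.01086 | $6.993\times10^{-5}$ |
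| 5 | 0.02075 | 0.005660 | 0.2051 | 7.203 | 0.004256 | $2.198\times10^{-5}$ |
| 6 | 0.01132 | 0.002772 | 0.1715 | 6.590 | 0.001941 | $8.562\times10^{-6}$ |

**Table 2.** Further moments entering the background, in units of $10^{-3}$.

| $N$ | $\Sigma^0$ | $g^0$ | $\Sigma$ | $g$ | $d_v$ | $\bar u$ | $\bar d$ | $\bar s$ | $\bar c$ |
|---|---|---|---|---|---|---|---|---|---|
| 3 | 157.6 | 47.59 | 58.90 | 15.98 | 12.30 | 1.818 | 2.114 | 1.221 | 0.725 |
| 4 | 59.31 | 11.45 | 15.80 | 2.050 | 3.342 | 0.244 | 0.309 | 0.161 | 0.085 |

**Rate at the FCC-eh.** Since Eq. (6) is linear in $\hat s$, the total rate depends only on the momentum fractions carried by photons and quarks. For the Weizsäcker–Williams spectrum [19] with $Q^2_{max}=2$ GeV$^2$, the photon fraction is

$$
\gamma^e_2=\frac{\alpha_0}{2\pi}\left[\frac43\ln\frac{Q^2_{max}}{m_e^2}+\frac{10}9\right]=0.0258 .
$$

At $\sqrt s=10$ TeV, neglecting threshold effects and before cuts,

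$$
\sigma(ep\to e\,tZ\,X)\simeq\sigma_*\frac s{v^2}\,\gamma_2^e\,u_{v,2}\,BR\simeq200\ {\rm pb}\times BR. \tag{10}
$$

At the limit of Ref. [3], 3 ab$^{-1}$ would thus contain about 1200 $tZ$ events and as many $th$ events. We do not convert this into an FCC-eh limit, since that would require the $W$-initiated backgrounds of $ep$ collisions. The factor $s/v^2$ makes the FCC-hh rate much larger, and we turn to it now.

**Signal at the FCC-hh.** Let $p_T$ be the transverse momentum of the $Z$. Define $\tau=\hat s/s$ and

$$
X=\frac{4p_T^2}s=4\zeta(1-\zeta)\,\tau .
$$

Write the signal cross section as $BR(t\to u\gamma)\,d\sigma_S$. Because $\tau=x_1x_2$, its moments factorize:

$$
S_n\equiv\int X^nd\sigma_S=2\sigma_*\frac s{v^2}\,a_n\,\gamma_{n+2}\,u_{v,n+2},\qquad a_n=\frac{4^n(n!)^2}{(2n+1)!}. \tag{11}
$$

Here $a_n=\int_0^12\zeta\,[4\zeta(1-\zeta)]^nd\zeta$, and the factor 2 counts which proton supplies the photon. At $\sqrt s=100$ TeV we have $2\sigma_*s/v^2=9.24\times10^9$ fb, so

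$$
(S_0,\dots,S_4)=(4.525\times10^6,\ \ 6.80\times10^4,\ \ 3744,\ \ 395.3,\ \ 62.4)\ {\rm fb}. \tag{12}
$$

**Background at the FCC-hh.** The main background is $Z+$jet [8]. For $p_T\gg M_Z$ it follows from the prompt-photon cross sections [17] by replacing $\alpha e_q^2$ with $\alpha_q=g_Z^2(g_L^2+g_R^2)/8\pi$:

$$
\frac{d\hat\sigma_{qg}}{d\zeta}=\frac{\pi\alpha_s\alpha_q}{3\hat s}\Big(\zeta+\frac1\zeta\Big),\qquad
\frac{d\hat\sigma_{q\bar q}}{d\zeta}=\frac{8\pi\alpha_s\alpha_q}{9\hat s}\Big(\frac\zeta{1-\zeta}+\frac{1-\zeta}\zeta\Big). \tag{13}
$$

Numerically, $\alpha_q=3.13\times10^{-3}$ for up-type quarks and $4.04\times10^{-3}$ for down-type quarks. The moments $Z_n=\int X^nd\sigma_{Zj}$ are

$$
Z_n=\frac{2\pi\alpha_s}s\sum_q\alpha_q\left[\frac{I_n}3\,g_n\,(q_n+\bar q_n)+\frac{8I'_n}9\,q_n\bar q_n\right]. \tag{14}
$$

The angular integrals are $I_n=4^n[B(n,n+1)+B(n+2,n+1)]$ and $I'_n=2\cdot4^nB(n+2,n)$, where $B$ is the beta function. Thus $(I_3,I_4)=(1.295,1.117)$ and $(I'_3,I'_4)=(1.219,1.016)$. With $2\pi\alpha_s/s=16.74$ fb, we find

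$$
Z_3=2.95\times10^{-5}\ {\rm fb},\qquad Z_4=8.81\times10^{-7}\ {\rm fb}. \tag{15}
$$

### 2.2 Sensitivity Analysis

We select events with $p_T>5$ TeV, that is, $X>X_0=0.01$. Kinematics then forces $|\eta|<3$ for both the $Z$ and the recoiling jet. The partonic ratio of signal to background grows as $\hat s^2$, which suggests the test statistic

$$
T=\sum_{\rm events}w(X),\qquad w(X)=X\max(X-X_0,0). \tag{16}
$$

For all $X\ge0$,

$$
X^2-X_0X\le w\le\frac{X^3}{4X_0},\qquad w^2\le X^2(X-X_0)^2,\qquad w^2\le X^4 .
$$

The upper bound on $w$ follows from $(X-2X_0)^2\ge0$. Integrating these inequalities gives

$$
\begin{aligned}
&\int w\,d\sigma_S\ge A\equiv S_2-X_0S_1=3064\ {\rm fb},\\
&\frac{\int w^2d\sigma_S}{\int w\,d\sigma_S}\le\omega\equiv\frac{S_4-2X_0S_3+X_0^2S_2}A=0.0179,\\
&\int w\,d\sigma_{Zj}\le\frac{Z_3}{4X_0},\qquad\int w^2d\sigma_{Zj}\le Z_4 .
\end{aligned}\tag{17}
$$

No assumption about the shape of either spectrum is needed.

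We describe the experiment by three parameters:

- $\mathcal L_e$ is the integrated luminosity times the $Z$ branching fraction and the signal efficiency.
- $\kappa$ bounds the background. The predicted spectrum of selected SM events is at most $\kappa\mathcal L_e\,d\sigma_{Zj}$.
- $\delta$ is the systematic uncertainty. The true background may lie below the prediction by up to a fraction $\delta$, with any dependence on $X$.

As in Ref. [3], the expected limit is defined by setting the observation equal to the SM prediction, $T_{obs}=T_{SM}$. We claim that a branching ratio is then excluded at a confidence level of at least 95% whenever

$$
BR\ \ge\ \frac{D+H+\sqrt{H^2+2HD+c\,\kappa Z_4}}{A}, \tag{18}
$$

where

$$
c=\frac{2\ln20}{\mathcal L_e},\qquad H=\frac{c\,\omega}2,\qquad D=\frac{\delta\kappa Z_3}{4X_0}.
$$

To prove this, keep only the valence signal and a background equal to $(1-\delta)$ times the prediction. Since $w\ge0$, discarding events can only increase $P(T\le T_{obs})$. We apply the standard Chernoff argument [20]. For Poisson events of intensity $dN$ and any $\theta>0$,

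$$
\langle e^{-\theta T}\rangle=\exp\int(e^{-\theta w}-1)\,dN\le\exp\Big(-\theta\langle T\rangle+\tfrac12\theta^2V\Big),\qquad V=\int w^2dN .
$$

Markov's inequality with $\theta=\Delta/V$ then gives $P(T\le\langle T\rangle-\Delta)\le e^{-\Delta^2/2V}$ for $\Delta>0$.

Put $y=BR\int w\,d\sigma_S$. By Eq. (17),

$$
\langle T\rangle-T_{obs}\ge\mathcal L_e(y-D),\qquad V\le\mathcal L_e(\kappa Z_4+\omega y).
$$

Hence $P(T\le T_{obs})\le1/20$ once $y-D\ge\sqrt{c(\kappa Z_4+\omega y)}$. Solving this quadratic inequality and using $y\ge A\cdot BR$ proves Eq. (18).

We consider three selections:

- **I:** $Z\to e^+e^-,\mu^+\mu^-$ (branching fraction 0.0673), with no top identification.
- **II:** as I, but also including $Z\to\nu\bar\nu$ (total 0.267).
- **III:** as II, with a top tag of efficiency 0.4 and mistag rate 0.05. Taggers for this momentum range are studied in Ref. [21].

In each case we assume a reconstruction efficiency of 0.7. We take the background to be three times LO $Z+$jet, as an allowance for higher orders, resolution and other processes. For comparison, in the hadronic selection simulated in Ref. [8] at $p_T>2$ TeV, $Zb$ and $ZWj$ add about 12% to $Z+$jet. These efficiencies and the factor three are assumptions of the projection. They give $\kappa=3$ for I and II, and $\kappa=3\times0.05/0.4$ for III.

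**Table 3.** Expected 95% C.L. limits on $BR(t\to u\gamma)$ from Eq. (18), for 100 TeV and 30 ab$^{-1}$.

| Selection | $\mathcal L_e$ (fb$^{-1}$) | $\kappa$ | $\delta=0$ | $\delta=4\%$ | $\delta=20\%$ |
|---|---|---|---|---|---|
| I | 1413 | 3 | $4.9\times10^{-8}$ | $8.7\times10^{-8}$ | $2.3\times10^{-7}$ |
| II | 5607 | 3 | $2.1\times10^{-8}$ | $5.4\times10^{-8}$ | $1.8\times10^{-7}$ |
| III | 2243 | 0.375 | $2.0\times10^{-8}$ | $2.6\times10^{-8}$ | $4.7\times10^{-8}$ |

Our reference case is selection III with $\delta=4\%$, the uncertainty considered in Ref. [3]. There $D=1.10\times10^{-5}$ fb, $H=2.39\times10^{-5}$ fb and $c\kappa Z_4=8.8\times10^{-10}$ fb$^2$, so

$$
\boxed{BR(t\to u\gamma)<2.6\times10^{-8},\qquad\lambda_u<2.4\times10^{-4}.} \tag{19}
$$

A charm coupling only adds signal events. Equation (19) therefore also holds in the scenario $\lambda_u=\lambda_c$ of Ref. [3], where the limit was $\lambda_q<2.1\times10^{-3}$. Table 4 compares our result with earlier projections for the same collider and luminosity.

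**Table 4.** Limits on $BR(t\to u\gamma)$ at the 100 TeV FCC-hh.

| Luminosity (ab$^{-1}$) | Earlier projection | This work (III, $\delta=4\%$) |
|---|---|---|
| 3 | $9.8\times10^{-7}$ [9] | $1.7\times10^{-7}$ |
| 10 | $9.1\times10^{-7}$ [8] | $5.9\times10^{-8}$ |
| 30 | $1.8\times10^{-7}$ [9] | $2.6\times10^{-8}$ |

The earlier projections include detector simulation and their own systematic uncertainties, whereas ours is a LO parton-level calculation. The margin is nevertheless wide. For $\delta=4\%$, selection I improves on Ref. [9] without top tagging or missing momentum. Selection III does so even for $\delta=20\%$.

If the signal is multiplied by a factor $f$, the limit is divided by $f$. Electroweak Sudakov corrections, parton densities and detector losses would together have to remove about 85% of the signal, and none of the background, to bring Eq. (19) up to $1.8\times10^{-7}$. At fixed $X_0$ and $\mu$ we have $S_n\propto s$ and $Z_n\propto1/s$, so running at 84 TeV weakens each limit by at most a factor 2.0.

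### 2.3 Range of Validity

The $J=1/2$ partial wave of Eq. (5) has modulus $\sqrt2\,e\lambda\hat s/(32\pi m_tv)$. At the limit (19) this equals $0.25\,\tau$, below the unitarity bound at all accessible energies. New states could still appear within the kinematic range. We therefore repeat the analysis using only signal events with $\sqrt{\hat s}<M$, assuming that the physics above $M$ does not reduce the SM rate.

We need a lower bound on $\int_{\tau<\tau_M}w\,d\sigma_S$, where $\tau_M=M^2/s$. The function $x\gamma(x)$ is a positive superposition of the functions $[1+(1-x/x')^2]\,\Theta(x'-x)$, so it is nonincreasing. Hence

$$
\frac{d\sigma_S}{d\tau}\propto\int dx\,u_v(x)\,\frac\tau x\,\gamma\Big(\frac\tau x\Big)
$$

is nonincreasing too. By Khinchin's representation [22], it is a mixture of uniform densities on intervals $[0,Y]$. If $\nu$ is the mixing probability measure, then $S_n=S_0\,a_n\int Y^nd\nu/(n+1)$.

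Let $\langle\cdot\rangle_Y$ denote the normalized average with weight $Y^2d\nu$. Equation (12) gives

$$
\langle Y\rangle_Y=\frac{4a_2S_3}{3a_3S_2}=0.1642,\qquad\langle Y^{-2}\rangle_Y=\frac{a_2S_0}{3S_2}=215 .
$$

Now integrate $w\ge X^2-X_0X$ over $\zeta$ and over $0<\tau<\bar Y\equiv\min(Y,\tau_M)$. This gives

$$
\int_{\tau<\tau_M}w\,d\sigma_S\ge S_2\langle\phi\rangle_Y,\qquad\phi(Y)=\frac{\bar Y^3}{Y^3}\Big(1-\frac{Y_0}{\bar Y}\Big),\qquad Y_0=\frac{15X_0}8. \tag{20}
$$

Choose $Y_*$ so that $\ell=4(1-Y_0/\tau_M)(\tau_M/Y_*)^3$ lies in $(0,1)$. Then, for every $Y>0$,

$$
\phi(Y)\ge\ell\Big(1-\frac{3Y}{4Y_*}\Big)-\frac{Y_0^2}{4(1-\ell)Y^2}. \tag{21}
$$

For $Y\ge\tau_M$, this holds because the first term is the tangent at $Y_*$ to the convex function $(1-Y_0/\tau_M)(\tau_M/Y)^3$. For $Y<\tau_M$, we have $\phi=1-Y_0/Y$, and the inequality of arithmetic and geometric means gives $Y_0/Y\le(1-\ell)+Y_0^2/[4(1-\ell)Y^2]$.

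Averaging Eq. (21) provides the value of $A$ to use in Eq. (18). On the retained events $w\le\tau_M(\tau_M-X_0)$, so this number can be used for $\omega$. The background is left untruncated. Table 5 gives the results.

**Table 5.** Limits using only signal events with $\sqrt{\hat s}<M$ (selection III, 30 ab$^{-1}$).

| $M$ (TeV) | $Y_*$ | $\ell$ | $A$ (fb) | $\omega$ | $\delta=0$ | $\delta=4\%$ |
|---|---|---|---|---|---|---|
| 30 | 0.18 | 0.396 | 351 | 0.0072 | $1.2\times10^{-7}$ | $1.6\times10^{-7}$ |
| 40 | 0.27 | 0.735 | 1229 | 0.024 | $6.2\times10^{-8}$ | $7.7\times10^{-8}$ |

The improvement over Ref. [9] thus persists down to $M=30$ TeV. For $\Lambda=M$, the last column corresponds to $C_\gamma\approx3$, so these limits test heavy, strongly coupled new physics. Searches in top decays remain necessary for lighter new states, because they use the effective theory only at the scale $m_t$.

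## 3 Conclusion

The $tq\gamma$ dipole flips the quark chirality. As a result, the two diagrams for longitudinal $Z$ emission in $\gamma q\to tZ$ do not cancel. The cross section grows as $\hat s/v^2$, with a coefficient fixed by $\Gamma(t\to q\gamma)$.

At the FCC-hh this gives an expected limit $BR(t\to u\gamma)<2.6\times10^{-8}$. It is about 80 times stronger than the FCC-eh result of Ref. [3], 7 times stronger than the FCC-hh projection of Ref. [9], and more than 300 times stronger than the ATLAS bound [2].

The limit is a leading-order projection with assumed efficiencies and an assumed background allowance, and it requires the effective theory to hold at tens of TeV. It covers the $tu\gamma$ coupling and the equal-coupling scenario. We claim no improvement for a pure $tc\gamma$ coupling. The next steps are a detector-level study with electroweak corrections and the addition of the $th$ channel, which has the same rate.
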